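\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{nosep}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\seb}{\subseteq}
\newcommand{\setm}{\setminus}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\tup}[1]{\langle#1\rangle}
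\newcommand{\rK}{\mathrel{K}}
\newcommand{\ax}[1]{\mathsf{#1}}
\newcommand{\MA}{\ax{MA}}
\newcommand{\MM}{\ax{MM}}
\newcommand{\FA}{\ax{FA}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\hht}{ht}
\DeclareMathOperator{\lex}{lex}

\begin{document}

\title[Countryman lines and Martin's Maximum]
{Many far Countryman lines under a maximal fragment of Martin's Maximum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Polymeris, and independently Moore and Todorcevic, proved that Martin's Axiom is consistent with a family of $2^{\omega_1}$ coherent Aronszajn trees no two of which have club-isomorphic subtrees. We replace Martin's Axiom by the forcing axiom for the largest possible class of posets. From a supercompact cardinal we obtain a model with such a family in which the forcing axiom holds for a poset exactly when it preserves stationary subsets of $\omega_1$ and this property of the family. In the same model every Aronszajn line contains a Countryman line, and the Aronszajn lines have a basis consisting of $2^{\omega_1}$ pairwise far minimal lines.
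\end{abstract}

\maketitle

\section{Introduction}

A \emph{Countryman line} is an uncountable linear order whose square, ordered coordinatewise, is covered by countably many chains. Shelah \cite{Sh76} constructed one, and conjectured that consistently every Aronszajn line contains one. Moore \cite{Mo06} confirmed this under $\ax{PFA}$. It follows that under $\ax{PFA}$ any Countryman line and its reverse form a \emph{basis} for the Aronszajn lines: every Aronszajn line contains a copy of one of them.

Call two linear orders \emph{far} if they have no isomorphic uncountable suborders, and two Aronszajn trees \emph{far} if they have no club-isomorphic subtrees. The basis theorem has three ingredients. One is Shelah's conjecture. Another is that every Countryman line embeds into each of its uncountable suborders, which follows from $\MA_{\omega_1}$ (see \cite[2.1.12]{Walks} and \cite{Mo09}). The third is that no Countryman line is far from both another one and its reverse. For some time this too was attributed to $\MA_{\omega_1}$. However, Polymeris \cite{Pol} recently showed that $\MA+2^\omega=\omega_2$ is consistent with a family of $2^{\omega_1}$ pairwise far coherent trees, and hence with $2^{\omega_1}$ pairwise far Countryman lines. Moore and Todorcevic \cite{MT} independently obtained such a family together with $\MA_{\omega_1}$. Both models come from ccc iterations.

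The size of the family cannot be increased, so we ask how far the forcing axiom can be. Let $\FA(\P)$ say that for every $p\in\P$ and every $\omega_1$ dense subsets of $\P$, some filter containing $p$ meets all of them. There are two evident obstructions: $\FA(\P)$ fails if $\P$ can destroy a stationary subset of $\omega_1$, and it fails if $\P$ can make two far trees cease to be far. We show that consistently there are no others. Moreover, the other two ingredients of the basis theorem can be kept.

\begin{maintheorem}\label{thm:main}
Assume there is a supercompact cardinal. In some semiproper forcing extension $\MA+2^\omega=\omega_2$ holds, and there is a family $\T$ of $2^{\omega_1}$ pairwise far coherent Aronszajn trees such that:
\begin{enumerate}
\item For every poset $\P$, $\FA(\P)$ holds if and only if $\P$ preserves stationary subsets of $\omega_1$ and forces that the members of $\T$ are pairwise far.
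\item The Open Graph Axiom $\ax{OGA}$, Baumgartner's axiom $\ax{BA}$, the P-ideal Dichotomy $\ax{PID}$, the Mapping Reflection Principle $\ax{MRP}$ and the Strong Reflection Principle $\ax{SRP}$ hold.
\item Every Aronszajn tree has a subtree club-isomorphic to a subtree of a member of $\T$, and the Coloring Axiom for Trees holds.
\item Every Aronszajn line contains a Countryman line. In fact, the lines $(T,<_{\lex})$ for $T\in\T$ and their reverses are pairwise far and form a basis for the Aronszajn lines.
\end{enumerate}
\end{maintheorem}

The Coloring Axiom for Trees \cite{AS} says that for every Aronszajn tree $U$ and $K\seb U$, there is an uncountable antichain whose pairwise meets are all in $K$ or all outside $K$. Under $\ax{PFA}$, the reduction of Abraham and Shelah derives the basis theorem from either this axiom or Shelah's conjecture. By Theorem~\ref{thm:main}, the reduction cannot be carried out using only $\MA$ and the principles in (2).

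We can also say exactly which families survive into a model of (1) and (2). The answer is the property $\Xi$ that Polymeris introduced as a sufficient condition for forcing $\MA$. Its definition, and that of a suitable tree, are recalled in Section~\ref{sec:prelim}.

\begin{maintheorem}\label{thm:all}
Assume there is a supercompact cardinal. For a family $\T$ of at least two suitable trees, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $\Xi(\T)$ holds.
\item The members of $\T$ are pairwise far in some $\omega_1$-preserving forcing extension satisfying $\MA_{\omega_1}$.
\item The members of $\T$ are pairwise far in some semiproper forcing extension satisfying $\MA+2^\omega=\omega_2$ and items (1) and (2) of Theorem~\ref{thm:main}.
\end{enumerate}
\end{maintheorem}

Relativizing a forcing axiom to the preservation of an object is familiar from the case of a Suslin tree; see \cite{Mi}. Most of the posets we use are also known, and the work consists in showing that they keep our trees far. The main difficulty is to do so for Moore's poset, which is the content of Lemma~\ref{lem:A2}.

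\medskip
\noindent\emph{Terminology and notation:} Trees are rooted and Hausdorff. A \emph{subtree} of an $\omega_1$-tree is an uncountable downward closed subset, and an uncountable set \emph{generates} its downward closure. A node is a \emph{stem} of a subtree if it is comparable with all of its nodes. We write $T\otimes S$ for the levelwise product and $T^{\otimes n}$ for powers. The predecessor of $t$ at level $\xi$ is $t\res\xi$, and for a set $x$ of nodes, $x\res\xi=\{t\res\xi:t\in x,\ \hht(t)\ge\xi\}$. For incomparable $s,t$, the height of the meet $s\wedge t$ is $\Delta(s,t)$. A \emph{homomorphism} of trees is a level and order preserving map. For a club $C\seb\omega_1$, $\xi<_C\eta$ means that $\xi<\gamma\le\eta$ for some $\gamma\in C$.

If $W$ is a subtree of $T\otimes S$, the set of $\delta$ such that the level $W_\delta$ is a partial bijection is closed. Thus $T$ and $S$ are far if and only if this set is bounded for every $W$.

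A model $M$ is \emph{adequate} if it is a countable elementary submodel of $H(\theta)$, for some sufficiently large regular $\theta$, and contains the objects under discussion. We put $\delta_M=M\cap\omega_1$.

\section{Preliminary analysis}\label{sec:prelim}

A subtree of $\omega^{<\omega_1}$ is \emph{coherent} if any two of its members differ at only finitely many points of their common domain. Following \cite{Pol}, a coherent tree of height $\omega_1$ is \emph{suitable} if it is special or consists of finite-to-one functions.

\begin{fact}[see {\cite[Section 2]{Pol}}]\label{fact:suitable}
A suitable tree $T$ is Aronszajn, stays suitable in $\omega_1$-preserving extensions, and each of its uncountable subsets contains an uncountable antichain. The order $(T,<_{\lex})$ is Countryman. The lexicographic orders of pairwise far suitable trees, together with their reverses, are pairwise far.
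\end{fact}

Coherence is used through the next standard lemma (see \cite{Walks}).

\begin{lemma}\label{lem:coherence}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Let $T$ be suitable, and for uncountably many $\xi$ let $t^0_\xi,\dots,t^{n}_\xi\in T$ have height at least $\xi$. There is an uncountable set of indices on which, for $\xi\ne\eta$, the nodes $t^i_\xi,t^i_\eta$ are incomparable and $\Delta(t^i_\xi,t^i_\eta)$ does not depend on $i$.
\item Let $A,B$ be uncountable subsets of a finite product of suitable trees. There are an uncountable $A'\seb A$ and $f:A'\to B$ such that distinct $a,b\in A'$ are coordinatewise incomparable, as are $f(a),f(b)$, and $\Delta(a(i),b(i))=\Delta(f(a)(i),f(b)(i))$ for all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), reindex by $\omega_1$. Pressing down gives $\gamma$ and uncountably many $\xi$ for which each $t^i_\xi\res\gamma$ is fixed and $t^0_\xi,\dots,t^n_\xi$ agree on $[\gamma,\xi)$. Now make the $t^0_\xi\res\xi$ pairwise incomparable. For (b), choose $a_\xi\in A$ and $b_\xi\in B$ of height at least $\xi$, and apply (a) in each coordinate.
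\end{proof}

We will work with an oriented form of farness.

\begin{definition}
Nodes $(t,s),(t',s')\in T\otimes S$ of height at least $\delta$ \emph{fork at $\delta$} if $t\res\delta\ne t'\res\delta$ and $s\res\delta=s'\res\delta$. A subtree of $T\otimes S$ is \emph{functional} if the set of $\delta$ at which two of its nodes fork is nonstationary. We write $T\prec S$ if $T\otimes S$ has no functional subtree.
\end{definition}

Clearly $T\prec S$ implies that $T$ and $S$ are far and that $T\otimes R\prec S$ for every $\omega_1$-tree $R$. Also $T\prec S\otimes R$ implies $T\prec S$. If $S$ is suitable, then $T\prec S$ implies $T\prec S^{\otimes m}$, by Lemma~\ref{lem:coherence}(a). On the left side no coherence is needed.

\begin{lemma}\label{lem:fork}
Suppose $U^i\prec S$ for $i<n$, and let $W$ be a subtree of $U^0\otimes\dots\otimes U^{n-1}\otimes S$. There is a subtree $W'$ of $W\otimes W$ with a stem $(u,u')$ such that $u(i)\ne u'(i)$ for all $i<n$, and $w(n)=w'(n)$ for all $(w,w')\in W'$. The stem can be taken at any sufficiently large height.
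\end{lemma}
\begin{proof}
By induction on $k\le n$ we obtain $u(i)\ne u'(i)$ for $i<k$. For $k=0$ take the diagonal. Suppose $W'$ and $(u,u')$ work for $k<n$. The set $\{(w'(k),w'(n)):(w,w')\in W'\}$ is a subtree of $U^k\otimes S$. So for stationarily many limit $\delta>\hht(u)$ there are $(w,w'),(v,v')\in W'_\delta$ with $w'(n)=v'(n)$ and $w'(k)\ne v'(k)$. Both $w'$ and $v'$ extend $u'$. Hence one of the pairs $(w,w')$, $(w,v')$ agrees at $n$ and differs at every $i\le k$. By pressing down, uncountably many of these pairs have a common restriction which already differs at every $i\le k$. They generate the required subtree. To raise the stem, pass to the nodes comparable with a higher node having uncountably many extensions.
\end{proof}

\begin{definition}
A \emph{tower} is a family $\tup{T^\alpha:\alpha\in I}$ of suitable trees, indexed by a linear order, such that $T^\beta\prec\bigotimes_{\alpha\in F}T^\alpha$ whenever $F$ is a nonempty finite set of predecessors of $\beta$.
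\end{definition}

\begin{lemma}\label{lem:nary}
Let $\alpha_0<\dots<\alpha_n$ be indices of a tower, $A\seb\bigotimes_{i\le n}T^{\alpha_i}$ uncountable, and $C$ a club. There are coordinatewise incomparable $a,b\in A$ such that
\[\Delta(a(n),b(n))<_C\dots<_C\Delta(a(0),b(0)).\]
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=0$ being clear. Apply Lemma~\ref{lem:fork} to $T^{\alpha_n}\prec\bigotimes_{i<n}T^{\alpha_i}$ and the subtree generated by $A$. We get $W'$ with a stem of height $\gamma\in C$. By induction there are $(w,w'),(v,v')\in W'$ above the stem such that $w$ and $v$, equivalently $w$ and $v'$, satisfy the conclusion in the coordinates $i<n$. Moreover $\Delta(w(n),v'(n))<\gamma\le\Delta(w(i),v'(i))$ for $i<n$. Extend $w$ and $v'$ to members of $A$.
\end{proof}

Polymeris's property $\Xi(\T)$ says the following. For every club $C$ and every uncountable subset $A$ of a finite product of distinct members of $\T$, some $a,b\in A$ \emph{conflict on $C$}: they are coordinatewise incomparable, and the ordinals $\Delta(a(i),b(i))$ for distinct $i$ are $<_C$-comparable.

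\begin{proposition}\label{prop:xi}
A family $\T$ of suitable trees satisfies $\Xi(\T)$ if and only if some linear ordering makes it a tower.
\end{proposition}
\begin{proof}
One direction is Lemma~\ref{lem:nary}. Assume $\Xi(\T)$, and let $F\seb\T$ be finite with $|F|\ge2$. We claim that $T\prec\bigotimes(F\setm\{T\})$ for some $T\in F$. Otherwise there are a club $C$ and, for each $T\in F$, a subtree of $\bigotimes F$ containing no coordinatewise incomparable $a,b$ with $\Delta(a(T),b(T))<_C\Delta(a(S),b(S))$ for all $S\ne T$. By Lemma~\ref{lem:coherence}(b), a single uncountable set has this property for all $T\in F$. No two of its members conflict on $C$, a contradiction.

Placing such a $T$ last and repeating, we order each finite $F$ as a tower. Compactness gives the ordering of $\T$.
\end{proof}

\section{Safe forcings}\label{sec:safe}

Through the end of Section~\ref{sec:lines}, fix a tower $\T=\tup{T^\alpha:\alpha\in I}$ with $|I|\ge2$. We adapt the terminology of \cite{Pol}, without requiring the ccc.

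\begin{definition}
A poset is \emph{safe} (for $\T$) if it preserves $\omega_1$ and forces that $\T$ is a tower. $\MM(\T)$ is the statement that $\FA(\P)$ holds for every safe $\P$ which preserves stationary subsets of $\omega_1$.
\end{definition}

\begin{lemma}\label{lem:ccc}
Suppose that for every club $C$, and all $p_\xi\in\P$ and $w_\xi\in(T\otimes S)_\xi$ $(\xi<\omega_1)$, there are $\xi\ne\eta$ such that $p_\xi,p_\eta$ are compatible and $w_\xi,w_\eta$ fork at a point of $C$. Then $\P$ is ccc and forces $T\prec S$.
\end{lemma}
\begin{proof}
The ccc is immediate. So if $p$ forces that $\dot W$ is a functional subtree, then $p$ forces that $\dot W$ has no forks on some ground model club $C$. Choose $p_\xi\le p$ and $w_\xi$ with $p_\xi\Vdash w_\xi\in\dot W$ to get a contradiction.
\end{proof}

Say that $(t,s)$ and $(t',s')$ are \emph{$C$-separated} if they are coordinatewise incomparable and $\Delta(t,t')<_C\Delta(s,s')$. The next lemma is an oriented version of \cite[Theorem 3.8]{Pol}, and follows its proof.

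\begin{lemma}\label{lem:separate}
For $\alpha<\beta$ and a club $C$, the poset $\Q$ of finite sets of pairwise $C$-separated nodes of $T^\beta\otimes T^\alpha$ is ccc and safe.
\end{lemma}
\begin{proof}
Fix one of the relations $T\prec S$ required of the tower, a club $C'\seb C$, conditions $q_\xi$, and nodes $w_\xi\in(T\otimes S)_\xi$. Let $a_{\xi,j}$ $(j<k)$ be the members of $q_\xi$ of height at least $\xi$, and write $a_{\xi,j}\res\xi=(t_{\xi,j},s_{\xi,j})$. By pressing down we find $\gamma\in C$ and an uncountable set of $\xi>\gamma$ on which $k$, the rest of $q_\xi$, and each $a_{\xi,j}\res\gamma$ are constant. We can also arrange that any two of the $t_{\xi,j}$, or of the $s_{\xi,j}$, which are distinct have distinct restrictions to $\gamma$.

Use Lemma~\ref{lem:coherence}(a) to shrink this set further. For each tree $T^\mu$ involved, the corresponding nodes of $T^\mu$ among the $t$'s, the $s$'s and the coordinates of the $w$'s at indices $\xi\ne\eta$ then all split at one level $\Delta_\mu(\xi,\eta)$. Lemma~\ref{lem:nary} gives $\xi\ne\eta$ with $\Delta_\nu(\xi,\eta)<_{C'}\Delta_\mu(\xi,\eta)$ whenever $\mu<\nu$. Thus $w_\xi,w_\eta$ fork at a point of $C'$.

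It remains to see that $a_{\xi,j}$ and $a_{\eta,j'}$ are $C$-separated. If $t_{\xi,j}=t_{\xi,j'}$, then $s_{\xi,j}=s_{\xi,j'}$ because $q_\xi\in\Q$, and the two splitting levels are $\Delta_\beta(\xi,\eta)<_C\Delta_\alpha(\xi,\eta)$. If only $s_{\xi,j}=s_{\xi,j'}$, then $\gamma$ separates the two splitting levels. If neither equality holds, the splitting levels are those of $a_{\xi,j}$ and $a_{\xi,j'}$. So $q_\xi\cup q_\eta\in\Q$, and Lemma~\ref{lem:ccc} applies.
\end{proof}

\begin{lemma}\label{lem:thin}
Assume $\MM(\T)$ or $\MA_{\omega_1}$, and let $C$ be a club. The following holds in $V$ and in every $\omega_1$-preserving extension. Each uncountable subset of a finite product of trees from $\T$, repetitions allowed, has an uncountable subset such that for any two of its members:
\begin{itemize}
\item all coordinates in $T^\mu$ are incomparable and split at one level $\Delta_\mu$;
\item $\Delta_\nu<_C\Delta_\mu$ whenever $\mu<\nu$.
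\end{itemize}
\end{lemma}
\begin{proof}
The poset $\Q$ above is ccc and contains all singletons, so some condition forces the union of the generic filter to be uncountable. Hence for all $\alpha<\beta$ there is in $V$ an uncountable set of pairwise $C$-separated nodes of $T^\beta\otimes T^\alpha$. Now apply Lemma~\ref{lem:coherence} finitely many times in the model in question.
\end{proof}

\begin{theorem}\label{thm:exact}
$\MM(\T)$ implies $\MA_{\omega_1}$ and item (1) of Theorem~\ref{thm:main}. It also implies that an $\omega_1$-preserving poset is safe if and only if it keeps the members of $\T$ pairwise far.
\end{theorem}
\begin{proof}
Suppose that in an $\omega_1$-preserving extension $W$ is a subtree of $T^\beta\otimes\bigotimes_{\mu\in F}T^\mu$ with no forks on a club $D$, where $\alpha=\max F<\beta$. Given a ground model club $C$, take $A\seb W$ as in Lemma~\ref{lem:thin}. Any two members of $A$ fork at a point of $C$, so $C\not\seb D$. Hence the extension is not ccc. This shows that ccc posets are safe, which gives $\MA_{\omega_1}$.

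Now let $\delta\in D$ and $a,b\in A\res\delta$. If $a,b$ agree at $\beta$, then they agree at $\alpha$. If they agree at $\alpha$, then they agree on $F$, and so at $\beta$ because $\delta\in D$. Thus $T^\alpha$ and $T^\beta$ are not far in the extension. This proves the last assertion, and with it the backward implication of (1).

Conversely, assume $\FA(\P)$. It is well known that $\P$ then preserves stationary subsets of $\omega_1$ \cite{FMS}. Suppose $p$ forces that $\dot W$ is a subtree of $T^\alpha\otimes T^\beta$, $\alpha\neq\beta$, which is a partial bijection at unboundedly many levels. Take a filter containing $p$ that decides a node of each level of $\dot W$, and unboundedly many of those levels. The decided nodes generate a subtree witnessing that $T^\alpha$ and $T^\beta$ are not far, which is absurd.
\end{proof}

\begin{proposition}\label{prop:oga}
$\MM(\T)$ implies $\ax{OGA}$ and $\ax{BA}$.
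\end{proposition}
\begin{proof}
We first show, in $\ax{ZFC}$, that if $G$ is an open graph on a separable metric space and the poset of its finite cliques is ccc, then this poset is safe. Let $T\prec S$, and let $C$, $p_\xi$, $w_\xi$ be as in Lemma~\ref{lem:ccc}. Restrict to uncountably many $\xi$ for which the $p_\xi$ form a $\Delta$-system with root $r$. Fix a countable base. For a finite union $O$ of basic sets, let $W^O$ be the downward closure of $\{w_\xi:p_\xi\setm r\seb O\}$.

For each $\delta$, uncountably many $w_\xi$ have the same restriction to $\delta$, and two of the corresponding $p_\xi$ are compatible. Since $G$ is open, there are $O,O'$ with $O\times O'\seb G$ such that $W^O\cap W^{O'}$ meets level $\delta$. So for one such pair $W^O\cap W^{O'}$ is a subtree. Two of its nodes fork at a point of $C$. They lie below some $w_\xi$ and $w_\eta$ with $p_\xi\setm r\seb O$ and $p_\eta\setm r\seb O'$, and then $p_\xi,p_\eta$ are compatible, as required.

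We now use two consequences of $\ax{CH}$. First, an open graph which is not countably chromatic has an uncountable subspace whose poset of finite cliques is ccc \cite[Theorem 4.4]{To89}. Second, $\aleph_1$-dense sets of reals $A,B$ have partitions into countable dense sets $A_\xi,B_\xi$ such that the poset of finite increasing maps contained in $\bigcup_\xi A_\xi\times B_\xi$ is ccc \cite{Ba73}. The latter poset adds an isomorphism, and its conditions are the finite cliques of the open graph $(a-a')(b-b')>0$. The $\sigma$-closed collapse of $2^\omega$ to $\omega_1$ is safe (see the next paragraph), adds no reals and forces $\ax{CH}$. Following it by one of these posets gives a safe proper poset, to which we apply $\MM(\T)$ as usual.
\end{proof}

A poset \emph{preserves subtrees} if every subtree of a ground model $\omega_1$-tree in the extension contains a ground model subtree \cite{KM}. If it also preserves stationary subsets of $\omega_1$, then it preserves every relation $T\prec S$, and so is safe. This applies to $\sigma$-closed posets \cite{Ba85}.

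\begin{proposition}\label{prop:mrp}
$\MM(\T)$ implies $\ax{MRP}$ and $\ax{SRP}$.
\end{proposition}
\begin{proof}
Moore's proper posets for $\ax{MRP}$ \cite{Mo05} preserve subtrees, by \cite[Section 3]{KM}.

By \cite{FJ}, $\ax{SRP}$ follows from the forcing axiom for the posets which shoot a continuous $\in$-chain through a projective stationary $\mathcal S\seb[H(\lambda)]^\omega$ by countable initial segments. Such a poset preserves stationary subsets of $\omega_1$. Also, if $M$ is adequate and $M\cap H(\lambda)\in\mathcal S$, then every $M$-generic descending sequence has a lower bound. Suppose $p$ forces that $\dot W$ is a subtree containing no ground model subtree, and take such an $M$. Each $p'\le p$ forces only countably many nodes into $\dot W$. So if $p'\in M$ and $w$ has height $\delta_M$, some extension of $p'$ in $M$ forces a predecessor of $w$ out of $\dot W$. We can therefore build an $M$-generic sequence whose lower bound forces $\dot W_{\delta_M}=\emptyset$, a contradiction. Thus these posets preserve subtrees too.
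\end{proof}

\section{Side conditions}\label{sec:side}

Let $\lambda\ge\omega_2$ be regular and let $\E$ be a club of countable elementary submodels of $H(\lambda)$. In this section, conditions are pairs $p=(x_p,\N_p)\in H(\lambda)$, where $\N_p$ is a finite $\in$-chain in $\E$. We always have $\N_q\supseteq\N_p$ when $q\le p$, and $(x_p,\N_p\cup\{N\})$ is a condition below $p$ when $p\in N\in\E$.

A \emph{problem} for such a poset $\P$ consists of:
\begin{itemize}
\item an adequate $M$, and $r\in\P$ with $M\cap H(\lambda)\in\N_r$;
\item indices $\alpha<\beta$ in $M$, and $w\in T^\beta\otimes T^\alpha$ of height $\delta_M$;
\item a family $\tup{D_v:v\in T^\beta\otimes T^\alpha}\in M$ of subsets of $\P$, with $D_{v'}\seb D_v$ for $v\le v'$, and $r\in D_v$ for all $v<w$;
\item a continuous $\in$-chain $c=\tup{N_\xi:\xi<\omega_1}\in M$ in $\E$ with $\N_r\cap M\in N_0$.
\end{itemize}
A \emph{solution} consists of $v\in M$, $\bar r\in D_v\cap M$, an ordinal $\gamma=\delta_{N_\gamma}$ at which $v$ and $w$ fork, and $q\le r,\bar r$ with $N_\gamma\in\N_q$.

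\begin{lemma}\label{lem:criterion}
Suppose every problem has a solution. Then for adequate $M$, every $r$ with $M\cap H(\lambda)\in\N_r$ is $(M,\P)$-generic, so $\P$ is proper. Moreover $\P$ forces $T^\beta\prec T^\alpha$ for all $\alpha<\beta$. In particular $\MM(\T)$ implies $\FA(\P)$.
\end{lemma}
\begin{proof}
Given a dense open $D\in M$, extend $r$ into $D$ and solve a problem with $D_v=D$ for all $v$. This proves genericity.

Suppose $p$ forces that the subtree $\dot W$ of $T^\beta\otimes T^\alpha$ has no forks on the club $\dot C$. Take $M$ adequate for a large enough $\theta$, and $r\le p$ with $M\cap H(\lambda)\in\N_r$ which forces some $w$ of height $\delta_M$ into $\dot W$. In $M$ choose a continuous $\in$-chain of adequate models containing $p$, $\dot C$ and $\N_r\cap M$, and let $c$ list their intersections with $H(\lambda)$. Let $D_v$ be the set of conditions forcing $v\in\dot W$. In a solution, $q$ forces $v,w\in\dot W$, and by genericity it forces $\gamma\in\dot C$. This is a contradiction. The last assertion follows from Theorem~\ref{thm:exact}.
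\end{proof}

Two observations are used to solve problems.

\begin{lemma}\label{lem:local}
Let $M$ be adequate, $W\in M$ a downward closed subset of an $\omega_1$-tree, and $z$ a node of height $\delta_M$ whose proper predecessors lie in $W$. Let $G\in M$ be a symmetric relation such that every subtree of $W$ contains $G$-related nodes of equal height. Then some $z'\in W\cap M$ is $G$-related to $z\res\hht(z')$.
\end{lemma}
\begin{proof}
Let $W'$ be the set of $v\in W$ such that no $v\res\xi$, $\xi\le\hht(v)$, is $G$-related to a member of $W_\xi$. If the conclusion fails, then $W'\in M$ contains all proper predecessors of $z$, and so is a subtree. It has no $G$-related nodes of equal height.
\end{proof}

For an ideal $\J$ on a set $Z$, call $F\seb Z^k$ \emph{large} if it is positive for the Fubini power of $\J$. That is, $F\ne\emptyset$ when $k=0$, and for $k>0$ the set of $z$ such that the section $\{\bar z:z\cat\bar z\in F\}$ is large is not in $\J$. Induction on $k$ gives the following.

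\begin{fact}\label{fact:fubini}
Let $N^0\in\dots\in N^{k-1}$ be countable elementary submodels of $H(\lambda)$, with $Z\in N^0$ and $\J$ definable over $H(\lambda)$ from parameters in $N^0$. Suppose $z_l\in Z\setm\bigcup(\J\cap N^l)$ for $l<k$, and $z_l\in N^{l+1}$ for $l<k-1$. Then every $F\seb Z^k$ in $N^0$ containing $\tup{z_l:l<k}$ is large.
\end{fact}

\begin{proposition}\label{prop:pid}
$\MM(\T)$ implies $\ax{PID}$.
\end{proposition}
\begin{proof}
Let $\I$ be a P-ideal of countable subsets of $Z$ containing the finite sets. Let $\J$ be the $\sigma$-ideal generated by the sets with no infinite subset in $\I$, and assume $Z\notin\J$. We need an uncountable set all of whose countable subsets lie in $\I$. We use Todorcevic's poset (see \cite{To14}), allowing models which contribute no point.

Let $\E$ consist of the countable elementary submodels, containing $\I$ and $\J$, of a large $H(\lambda)$ with a well-ordering. For $N\in\E$, let $z_N$ be the least member of $Z\setm\bigcup(\J\cap N)$, and let $b_N$ be the least member of $\I$ almost containing every member of $\I\cap N$. Conditions are pairs $(x,\N)$ with $x\seb\N$. Put $q\le p$ if $x_q\supseteq x_p$, $\N_q\supseteq\N_p$, and $z_{N'}\in b_N$ whenever $N\in\N_p$ and $N'\in(x_q\setm x_p)\cap N$.

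Consider a problem, and let $k=|x_r\setm M|$. A \emph{copy} is a condition $\bar r$ such that $\N_r\cap M$ is an initial segment of $\N_{\bar r}$, the remaining (\emph{new}) models contain $c$, and $x_{\bar r}$ consists of $x_r\cap M$ and $k$ new models. Its \emph{trace} lists the points $z_N$ of these $k$ models in order. Let $F(v)$ be the set of traces of copies in $D_v$ whose new models contain $v$. The set $W=\{v:F(v)\text{ is large}\}$ is downward closed and belongs to $M$. Since $r$ is a copy, Fact~\ref{fact:fubini} shows that $W$ contains every $v<w$. As $T^\beta\prec T^\alpha$, Lemma~\ref{lem:local} gives $v\in W\cap M$ which forks with $w$ at some $\gamma=\delta_{N_\gamma}$.

Every $\J$-positive set in $M$ contains an infinite member of $\I\cap M$, and so meets $M\cap b$, where $b=\bigcap\{b_N:N\in\N_r\setm M\}$. Hence $F(v)\cap M$ contains a trace with all entries in $b$. Choose a corresponding copy $\bar r\in M$. Then $q=(x_r\cup x_{\bar r},\N_r\cup\N_{\bar r}\cup\{N_\gamma\})$ completes a solution.

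For $N=M\cap H(\lambda)$, the generic condition $(\{N\},\{N\})$ forces that uncountably many models occur in first coordinates. By Lemma~\ref{lem:criterion} there is a filter with this property. The points $z_N$ of these models are distinct, and any countable set of them is almost contained in some $b_N$.
\end{proof}

We turn to a scheme covering both the club-isomorphism poset of Abraham and Shelah \cite{AS} and Moore's poset \cite{Mo06}. Let $X\in H(\omega_2)$ be an Aronszajn tree. An \emph{open graph on $X$} is a symmetric relation $K$, holding only between incomparable nodes, such that $a\rK b$ if and only if $a\res\xi\rK b\res\xi$ for some successor $\xi\le\hht(a),\hht(b)$. For $Y,Y'\in X^{\otimes n}$, write $Y\rK Y'$ if $Y(i)\rK Y'(i)$ for all $i<n$. Let $\A$ be a family of finite subsets of levels of $X$, with $\emptyset\in\A$. Its members, and the tuples listing them, are called \emph{accepted}.

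Let $\E$ be the set of countable $N\prec H(\omega_2)$ containing $X,K,\A$. The poset $\P(X,K,\A)$ consists of the pairs $(x,\N)$ such that $x$ is a finite $K$-clique and $x\res\delta_N$ is an accepted $K$-clique for each $N\in\N$. It is ordered by reverse inclusion in both coordinates.

For a club $C$, nodes $(Y,w),(Y',w')\in X^{\otimes n}\otimes(T^\beta\otimes T^\alpha)$ of equal height are \emph{$C$-linked} if $Y\rK Y'$ and for some $\gamma\in C$:
\begin{itemize}
\item $w$ and $w'$ fork at $\gamma$;
\item $(Y\res\gamma)\cat(Y'\res\gamma)$ is accepted;
\item for each $i<n$, the nodes $Y(i)\res\gamma$ and $Y'(i)\res\gamma$ are equal or $K$-related.
\end{itemize}

\begin{theorem}\label{thm:scheme}
Suppose that the following hold for every adequate $M$, every $n\ge1$ and every accepted $Y\in X^{\otimes n}$ of height $\delta_M$.
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item If $\tup{y_\gamma:\gamma\in\Gamma}\in M$, $\Gamma$ is stationary, and each $y_\gamma\seb X_\gamma$ is accepted, then $y_\gamma\cup\ran(Y\res\gamma)$ is accepted for some $\gamma\in\Gamma\cap M$.
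\item $Y$ belongs to a subtree $B\in M$ of $X^{\otimes n}$ such that for all $\alpha<\beta$ and all clubs $C$, every subtree of $B\otimes T^\beta\otimes T^\alpha$ contains two $C$-linked nodes.
\end{enumerate}
Then every problem for $\P(X,K,\A)$ has a solution.
\end{theorem}
\begin{proof}
For $n=0$, read $X^{\otimes0}$ as the chain $\omega_1$, whose nodes have no entries. Then (A1) is trivial and (A2) follows from $T^\beta\prec T^\alpha$.

Consider a problem, with $r=(x,\N)$, $\delta=\delta_M$ and $k=|\N\setm M|$. Let $Y$ list $x\res\delta$ without repetition, and take $B$ from (A2). Choose $\xi_0<\delta$ above the heights of the nodes in $x\cap M$, above $\delta_N$ for all $N\in\N\cap M$, and such that $Y(i)\res\xi_0\rK Y(i')\res\xi_0$ for $i\ne i'$. Let $C=\{\gamma>\xi_0:\delta_{N_\gamma}=\gamma\}$.

Call a condition $(\bar x,\bar\N)$ a \emph{copy} if:
\begin{itemize}
\item $\bar\N$ consists of $\N\cap M$ followed by models $\bar N^0\in\dots\in\bar N^{k-1}$ with $c,\xi_0\in\bar N^0$;
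\item the set of nodes of $\bar x$ of height below $\bar\delta=\delta_{\bar N^0}$ is $x\cap M$;
\item $\bar x\res\bar\delta$ is listed by a (necessarily unique) tuple $\bar Y$ extending $Y\res\xi_0$.
\end{itemize}
Its \emph{trace} is $\tup{(\delta_{\bar N^l},\bar x\res\delta_{\bar N^l}):l<k}$. Let $Z$ be the set of pairs $(\gamma,y)$ with $y\seb X_\gamma$ accepted, and let $\J$ consist of the subsets of $Z$ whose first projection is nonstationary. For $(Y',v)\in B\otimes T^\beta\otimes T^\alpha$, let $F(Y',v)$ be the set of traces of copies in $D_v$ with $\bar Y>Y'$. The set $W$ of those $(Y',v)$ for which $F(Y',v)$ is large is downward closed and lies in $M$. Since $r$ is a copy, Fact~\ref{fact:fubini} shows that $W$ contains all proper predecessors of $(Y,w)$.

By (A2) and Lemma~\ref{lem:local}, some $(Y',v)\in W\cap M$ is $C$-linked with $(Y,w)\res\hht(v)$, say at $\gamma$. Applying (A1) $k$ times, to successive large sections, we find $\tup{(\gamma_l,y_l):l<k}\in F(Y',v)\cap M$ such that each $y_l\cup\ran(Y\res\gamma_l)$ is accepted. Let $\bar r=(\bar x,\bar\N)\in D_v\cap M$ be a copy with this trace and with $\bar Y>Y'$. It suffices to check that
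\[q=(x\cup\bar x,\ \N\cup\bar\N\cup\{N_\gamma\})\]
is a condition.

The models form an $\in$-chain because $\N\cap M\in N_\gamma\in\bar N^0$ and $\bar r\in M$. Every entry of $\bar Y$ is $K$-related to every entry of $Y\res\bar\delta$. For equal indices this follows from linkedness, and for distinct indices from the choice of $\xi_0$. Hence $x\cup\bar x$ is a clique, and so is each of the accepted sets $(x\cup\bar x)\res\gamma_l=y_l\cup\ran(Y\res\gamma_l)$. For $N\in\N$ we have $(x\cup\bar x)\res\delta_N=x\res\delta_N$. Finally, $(x\cup\bar x)\res\gamma=\ran(Y\res\gamma)\cup\ran(Y'\res\gamma)$ is an accepted clique, by linkedness and since $\gamma>\xi_0$.
\end{proof}

\section{Colorings and Aronszajn lines}\label{sec:lines}

In this section we assume $\MM(\T)$, so that $\MA_{\omega_1}$ and $\ax{MRP}$ are available. Our first goal is the following.

\begin{theorem}\label{thm:cat}
Let $R$ be a subtree of some $T^\rho$, and let $K\seb R$. There is an uncountable antichain of $R$ whose pairwise meets are all in $K$ or all outside $K$.
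\end{theorem}

Up to Lemma~\ref{lem:A1} we recast the properness argument of \cite{Mo06} and its later versions \cite{KLMV,VV}. Lemma~\ref{lem:A2} is the additional step needed to keep the trees far.

Regard $K$ as an open graph, by putting $a\rK b$ if $a,b$ are incomparable and $a\wedge b\in K$. A subtree of $R^{\otimes n}$ is \emph{null} if no two of its nodes are $K$-related. It is \emph{positive} if it has no null subtree or, equivalently, if each of its uncountable subsets contains two $K$-related nodes. If $R$ has a null subtree we are done, so assume that $R$ is positive. We use the principle $\varphi$, a consequence of $\ax{MRP}$.

\begin{fact}[\cite{KLMV}; see also {\cite[Sections 2 and 3]{KM}}]\label{fact:phi}
Assume $\ax{MRP}$. Let $\F$ be a family of subtrees of an Aronszajn tree $X$, and let $\F^\perp$ be the family of subtrees having countable intersection with every member of $\F$. There are subtrees $U^\xi$ $(\xi<\omega_1)$ and a club $C$ such that for every $\gamma\in C$ and $t\in X_\gamma$, either
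\begin{itemize}
\item $t\in U^\xi\in\F^\perp$ for some $\xi<\gamma$, or
\item there is $\gamma'<\gamma$ such that for all $\nu\in C\cap(\gamma',\gamma)$ we have $t\res\nu\in U^\xi\in\F$ for some $\xi<\nu$.
\end{itemize}
\end{fact}

Apply this to the null subtrees of each $R^{\otimes n}$. Fix a continuous $\in$-chain $\tup{M_\gamma:\gamma<\omega_1}$ of countable elementary submodels of $H(\omega_2)$ with $R$, $K$ and all the witnesses in $M_0$. Let $E=\{\gamma:\delta_{M_\gamma}=\gamma\}$. A tuple of height $\gamma\in E$ is \emph{accepted} if it lies in a positive subtree belonging to $M_\gamma$. Permuting, repeating or deleting coordinates sends positive subtrees to positive subtrees, so acceptance depends only on the range of the tuple. Together with $\emptyset$, this defines $\A$.

\begin{lemma}\label{lem:reject}
Let $\pi_0,\dots,\pi_k$ be homomorphisms from an $\omega_1$-tree $Z$ into finite powers of $R$. Suppose that for stationarily many $\gamma\in E$ there is $z\in Z_\gamma$ such that no $\pi_i(z)$ is accepted. Then $Z$ has a subtree $Z'$ such that every $\pi_i[Z']$ is null.
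\end{lemma}
\begin{proof}
Let $\Gamma$ be the set of $\nu\in E$ for which there is $z\in Z_\nu$ with each $\pi_i(z)$ in a null subtree belonging to $M_\nu$. By Fact~\ref{fact:phi}, $\Gamma$ contains a tail of $E\cap\gamma$ for stationarily many $\gamma$, so it is stationary. Pressing down gives null subtrees $A^i$ such that $Z'=\bigcap_i\pi_i^{-1}[A^i]$ is uncountable.
\end{proof}

\begin{lemma}\label{lem:thick}
Let $B\seb R^{\otimes n}$ be positive. There are $m\ge1$ and a subtree $Z$ of $B^{\otimes m}$ such that whenever $z,z'\in Z$ are incomparable in all $mn$ coordinates, $z(j)\rK z'(j)$ for some $j<m$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:coherence}, take an uncountable $A\seb B$ any two members of which split at the same level in all coordinates. Consider the poset of finite subsets of $A$ containing no $K$-related pair. It is not ccc, since otherwise $\MA_{\omega_1}$ would contradict the positivity of $B$. After removing the root of a $\Delta$-system, we have an antichain of conditions $\{Y_{\eta,j}:j<m\}$ $(\eta<\omega_1)$ with $\hht(Y_{\eta,j})\ge\eta$. Let $z_\eta=\tup{Y_{\eta,j}\res\eta:j<m}$. There are $\gamma$ and an uncountable set of $\eta>\gamma$ on which $z_\eta\res\gamma$ is constant, distinct entries of $z_\eta$ have distinct restrictions to $\gamma$, and the $z_\eta$ are pairwise incomparable in all coordinates. Let $Z$ be generated by these $z_\eta$.

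Given $\eta\ne\eta'$ in this set, choose $j',j$ with $Y_{\eta,j'}\rK Y_{\eta',j}$. If $z_\eta(j')\ne z_\eta(j)$, then these tuples split below $\gamma$ in all coordinates. This would give $Y_{\eta,j'}\rK Y_{\eta,j}$, which is impossible. Thus $z_\eta(j')=z_\eta(j)$, and so $z_\eta(j)\rK z_{\eta'}(j)$. The same holds for predecessors of $z_\eta,z_{\eta'}$ which are incomparable in all coordinates.
\end{proof}

\begin{lemma}\label{lem:A1}
$(R,K,\A)$ satisfies \textup{(A1)}.
\end{lemma}
\begin{proof}
Let $M$, $Y$ and $\tup{y_\gamma:\gamma\in\Gamma}$ be a counterexample. Since $M_{\delta_M}\seb M$, there is a positive $B\in M$ containing $Y$. Working in $M$, shrink $\Gamma$ so that $\Gamma\seb E$ and $B\in M_{\min\Gamma}$. Each $Y\res\gamma$ with $\gamma\in\Gamma\cap M$ is then accepted, so by elementarity no $y_\gamma$ is empty. Pressing down in $M$, we may assume that the $y_\gamma$ are listed by tuples $Y_\gamma$ from a single positive subtree $B'$.

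Let $B^*$ be the set of $Y'\in B$ such that $Y_\gamma\cat(Y'\res\gamma)$ is not accepted for any $\gamma\in\Gamma$ with $\gamma\le\hht(Y')$. It belongs to $M$ and contains all proper predecessors of $Y$, so it is a positive subtree. Take $m$ and $Z$ for $B^*$ from Lemma~\ref{lem:thick}. Lemma~\ref{lem:reject} applies to the maps $\pi_j(Y',z)=Y'\cat z(j)$ on $B'\otimes Z$, and gives a subtree whose $m$ images are null. In it choose an uncountable set whose $Z$-parts are pairwise incomparable in all coordinates. Two of its members have $K$-related $B'$-parts, and then for some $j$ their $\pi_j$-images are $K$-related. This is a contradiction.
\end{proof}

We need a small case of the Halpern--L\"auchli theorem.

\begin{lemma}\label{lem:HL}
For every $h:2^{<\omega}\to m$ there are distinct $\sigma,\tau$ of equal length with $h(\sigma)=h(\tau)=h(\sigma\wedge\tau)$.
\end{lemma}
\begin{proof}
Fix a nonprincipal ultrafilter on $\omega$. There are $j<m$ and $\sigma_0$ such that every node above $\sigma_0$ has, for almost all $l$, an extension of length $l$ and color $j$. Otherwise, $m$ successive extensions would produce a node which for almost all $l$ has no extension of length $l$ at all. Take a node above $\sigma_0$ of color $j$, and extend its two immediate successors to nodes of color $j$ and equal length.
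\end{proof}

\begin{lemma}\label{lem:A2}
Let $B\seb R^{\otimes n}$ be positive, $\alpha<\beta$, and $C$ a club. Every subtree $W$ of $B\otimes T^\beta\otimes T^\alpha$ contains two $C$-linked nodes. Hence $(R,K,\A)$ satisfies \textup{(A2)}.
\end{lemma}
\begin{proof}
We may assume that $C\seb E$ and $B\in M_{\min C}$.

Suppose first that $\rho\le\alpha$. Thin out $W$ by Lemma~\ref{lem:thin}, choose two of the remaining nodes with $K$-related $B$-parts, and restrict them to the smaller of their heights. There is $\gamma\in C$ with $\Delta_\beta<\gamma\le\Delta_\alpha\le\Delta_\rho$. The $B$-parts have the same restriction to $\gamma$, and it is accepted. So the two nodes are $C$-linked.

Now suppose that $\rho>\alpha$, and that $W$ has no $C$-linked nodes. Apply Lemma~\ref{lem:thick} to the projection of $W$ to $B$, and let $Z\seb W^{\otimes m}$ be the preimage of the resulting subtree. For $z\in Z$ and $j<m$, let $Y^j(z)$ be the $B$-part of $z(j)$. Call $z,z'\in Z$ \emph{twins} if they have the same height, agree in all their $T^\alpha$-coordinates, and differ in every other coordinate. Twins satisfy $Y^j(z)\rK Y^j(z')$ for some $j$. Moreover, since $z(j)$ and $z'(j)$ are not $C$-linked:
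\begin{itemize}
\item[$(\dagger)$] If $z,z'$ are twins with height in $C$ and $Y^j(z)\rK Y^j(z')$, then $Y^j(z)\cat Y^j(z')$ is not accepted.
\end{itemize}

By recursion on $l$ we construct a subtree $Z^l$ of $Z^{\otimes2^l}$ with a stem, and the restriction to $2^{<l}$ of a coloring $h:2^{<\omega}\to m$. Nodes of $Z^l$ are written $\tup{z_\sigma:\sigma\in2^l}$. For distinct $\sigma,\tau\in2^l$ and $j=h(\sigma\wedge\tau)$ we require:
\begin{enumerate}[label=(\roman*)]
\item at and above the stem, $z_\sigma,z_\tau$ are twins and $Y^j(z_\sigma)\rK Y^j(z_\tau)$;
\item the image of $Z^l$ under $\bar z\mapsto Y^j(z_\sigma)\cat Y^j(z_\tau)$ is null.
\end{enumerate}
Start with $Z^0=Z$, whose stem is the root.

Given $Z^l$, all the entries of one of its nodes have the same $T^\alpha$-coordinates. So we may view $Z^l$ as a subtree of a product of copies of $T^\rho$ and $T^\beta$ with a single factor $S=(T^\alpha)^{\otimes m}$. As $\rho,\beta>\alpha$, we have $T^\rho\prec S$ and $T^\beta\prec S$. Lemma~\ref{lem:fork} gives a subtree $W'$ of $Z^l\otimes Z^l$, with a stem higher than that of $Z^l$. Index the entries of $(\bar z,\bar z')\in W'$ by $2^{l+1}$, putting $z_{\sigma0}=z_\sigma$ and $z_{\sigma1}=z'_\sigma$. At and above the new stem, $z_{\sigma0}$ and $z_{\sigma1}$ are twins. Let $h(\sigma)$ be some $j$ for which $Y^j(z_{\sigma0})\rK Y^j(z_{\sigma1})$ at that stem. For $\sigma\ne\tau$, the entries $z_{\sigma i}$ and $z_{\tau i'}$ extend the entries $\sigma$ and $\tau$ of the old stem. Thus $W'$ satisfies (i) for $l+1$. By $(\dagger)$ and Lemma~\ref{lem:reject}, it has a subtree $Z^{l+1}$ which also satisfies (ii).

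By Lemma~\ref{lem:HL}, there are $l$ and distinct $\sigma,\tau\in2^l$ with $h(\sigma)=h(\tau)=h(\sigma\wedge\tau)=j$. Let $(\bar z,\bar z')$ be the stem of $Z^{l+1}$. Then $\bar z,\bar z'\in Z^l$ and
\[Y^j(z_\sigma)\cat Y^j(z_\tau)\ \rK\ Y^j(z'_\sigma)\cat Y^j(z'_\tau),\]
which contradicts (ii) for $Z^l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cat}]
By Theorem~\ref{thm:scheme} and Lemma~\ref{lem:criterion}, the forcing axiom holds for $\P(R,K,\A)$. Let $M$ be adequate and $t\in R_{\delta_M}$. As $R$ is positive, $(\{t\},\{M\cap H(\omega_2)\})$ is a condition. It is generic for $M$, so it forces the generic clique to be uncountable. Hence $R$ has an uncountable $K$-clique.
\end{proof}

To reach arbitrary Aronszajn trees we need more from the tower.

\begin{definition}
A tower is \emph{exhaustive} if it is indexed by an ordinal, and for every suitable $R$ there is a homomorphism from some $T^\rho$ into $R$.
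\end{definition}

The next lemma is essentially Todorcevic's result that coherent trees are coinitial among Aronszajn trees \cite{To07}. We give a direct proof.

\begin{lemma}\label{lem:below}
Under $\MA_{\omega_1}$, for every Aronszajn tree $U$ there are a suitable $R$ and a homomorphism $R\to U$.
\end{lemma}
\begin{proof}
As $U$ is special, it has an uncountable antichain $\{u_\xi:\xi\in\Gamma\}$ with $\hht(u_\xi)=\xi$. A condition is a triple $(F,a,f)$, where $F\seb\Gamma$ and $a\seb\omega_1$ are finite and $f:\{(\xi,\nu)\in F\times a:\nu<\xi\}\to2$. We require that any distinct $\xi,\eta\in F$ have a \emph{witness} $\nu\in a$, meaning that $\nu\le\Delta(u_\xi,u_\eta)$ and $f(\xi,\nu)\ne f(\eta,\nu)$. An extension enlarges all three coordinates and, at each new $\nu$, gives the same value to all old $\xi>\nu$.

Given conditions $p_\zeta$ $(\zeta<\omega_1)$, pressing down yields $\gamma<\zeta<\zeta'$ such that $p_\zeta=(F,a,f)$ and $p_{\zeta'}=(F',a',f')$ satisfy:
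\begin{itemize}
\item $F\cup a\seb\zeta'$ and $(F\cup a)\cap\zeta=(F'\cup a')\cap\zeta'\seb\gamma$;
\item an order isomorphism $\xi\mapsto\xi'$ carries $p_\zeta$ to $p_{\zeta'}$;
\item $u_\xi\res\gamma=u_{\xi'}\res\gamma$ for $\xi\in F\setm\zeta$.
\end{itemize}
Take the union of the two conditions and add $\gamma$ to the second coordinate. Give value $1$ to $(\xi',\gamma)$ for $\xi'\in F'\setm\zeta'$, and value $0$ to all other new pairs. Let $\xi,\eta\in F\setm\zeta$. If $u_\xi\res\gamma=u_{\eta'}\res\gamma$, then $\gamma$ is a witness for $\xi,\eta'$. Otherwise the witness for $\xi,\eta$ is below $\gamma$, and also serves for $\xi,\eta'$. So we have a common extension, and the poset is ccc.

Any $\nu$ can be added to $a$, and some condition forces that uncountably many $\xi$ appear. Thus $\MA_{\omega_1}$ gives uncountably many pairwise coherent $e_\xi:\xi\to2$ with $\Delta(e_\xi,e_\eta)\le\Delta(u_\xi,u_\eta)$. Let $R$ be the tree they generate. Then $e_\xi\res\nu\mapsto u_\xi\res\nu$ is a well-defined homomorphism, and $R$ is special because $U$ is.
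\end{proof}

\begin{theorem}\label{thm:basis}
If $\T$ is exhaustive and $\MM(\T)$ holds, then so do items (3) and (4) of Theorem~\ref{thm:main}.
\end{theorem}
\begin{proof}
Let $U$ be an Aronszajn tree. By Lemma~\ref{lem:below}, some $T^\rho$ has a homomorphism into $U$, so $U\not\prec T^\rho$. Take the least $\rho$ with $U\not\prec T^\rho$, and a subtree $X$ of $U\otimes T^\rho$ with no forks on a club $E$. Let $K$ relate the nodes of $X$ which are incomparable in both coordinates, and accept every finite subset of a level. Then (A1) is trivial. We verify (A2) with $B=X^{\otimes n}$. Fix $\alpha<\beta$, a club $C\seb E$, and a subtree of $B\otimes T^\beta\otimes T^\alpha$.

If $\rho\le\alpha$, use Lemma~\ref{lem:thin} and the specialness of $U$ to find two nodes of equal height, incomparable in all coordinates, and $\gamma\in C$ with $\Delta_\beta<\gamma\le\Delta_\alpha\le\Delta_\rho$. At level $\gamma$ their $T^\rho$-coordinates agree, and so their $U$-coordinates agree because $\gamma\in E$. The two nodes are therefore $C$-linked. If $\rho>\alpha$, then $U\prec T^\alpha$ by minimality, and also $T^\rho\prec T^\alpha$ and $T^\beta\prec T^\alpha$. Any pair given by Lemma~\ref{lem:fork} at a level in $C$ above the stem is then $C$-linked.

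Apply the forcing axiom to $\P(X,K,\A)$ below a generic condition of the form $(\{a\},\{M\cap H(\omega_2)\})$ with $a\in X_{\delta_M}$. We get an uncountable $A\seb X$ such that $A\res\delta$ is a $K$-clique, that is, a partial bijection, for unboundedly many $\delta$. So $A$ generates a subtree $W$ which is a partial bijection at all levels in a club $D\ni0$. This proves the first half of (3).

Let $W^*=\bigcup_{\delta\in D}W_\delta$. Suppose $\chi$ is a $2$-coloring of the incomparable pairs of $W^*$ which is invariant under passing to extensions. We claim that $W^*$ has an uncountable $\chi$-homogeneous antichain. We argue as in \cite[Section 8]{To07}. By a standard application of $\MA_{\omega_1}$, $W^*$ has an uncountable antichain $A^*$ in whose downward closure every node has at most two immediate successors. For $a,b\in A^*$, the color $\chi(a,b)$ then depends only on their meet in $W^*$, and this meet is determined by $a(1)\wedge b(1)$. Apply Theorem~\ref{thm:cat} to the subtree generated by $\{a(1):a\in A^*\}$ and the set $\{a(1)\wedge b(1):a,b\in A^*,\ \chi(a,b)=0\}$. Extending the nodes of the resulting antichain to second coordinates of members of $A^*$ proves the claim.

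Coloring $\{a,b\}$ by whether $a(0)\wedge b(0)$ lies in a given subset of $U$, we obtain the Coloring Axiom for $U$.

Finally, let $L$ be an Aronszajn line. Using a binary partition tree, identify $L$ with a lexicographically ordered antichain generating an Aronszajn tree $U\seb2^{<\omega_1}$ (see \cite{To84}). Color $\{a,b\}$ by whether the lexicographic orders of the two coordinates agree. Take an uncountable homogeneous antichain and extend its first coordinates to members of $L$. This shows that $L$ contains a copy of an uncountable suborder of $(T^\rho,<_{\lex})$ or of its reverse. Under $\MA_{\omega_1}$ a Countryman line embeds into all its uncountable suborders \cite{Walks,Mo09}, so $L$ contains $(T^\rho,<_{\lex})$ or its reverse. Together with Fact~\ref{fact:suitable}, this gives (4).
\end{proof}

\section{Consistency results}\label{sec:con}

It remains to force $\MM(\T)$ for an exhaustive tower. First we explain how to lengthen a tower. Let $\Sb$ be the set of finite-to-one $e\in\omega^{<\omega_1}$. Put $e'\le e$ if $\dom(e)\le\dom(e')$ and $e'\res\dom(e)=^*e$, where $=^*$ is equality at all but finitely many points. Suppose $\tup{e_n:n<\omega}$ is descending, with strictly increasing domains $\gamma_n$. The function equal to $\max(e_n,n)$ on each $[\gamma_{n-1},\gamma_n)$, where $\gamma_{-1}=0$, is a lower bound. Thus $\Sb$ is $\sigma$-closed. The generic filter, ordered by extension of functions, is a suitable tree $H$.

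\begin{lemma}\label{lem:generic}
$\Sb$ forces $\dot H\prec S$ for every ground model $\omega_1$-tree $S$.
\end{lemma}
\begin{proof}
Suppose a condition forces that $\dot W$ is a subtree of $\dot H\otimes S$ with no forks on a club $\dot C$. Let $M$ be adequate and $\delta=\delta_M$, and take an $M$-generic sequence below that condition. The sequence decides $\dot W$ and $\dot C$ below $\delta$, and makes $\dot C$ unbounded in $\delta$. Hence for each $s\in S_\delta$ there is at most one $g_s:\delta\to\omega$ such that $(g_s\res\xi,s\res\xi)$ is forced into $\dot W$ for all $\xi<\delta$.

Take a lower bound of the sequence with domain $\delta$. Adding $1$ to its values on subsets of a cofinal $\omega$-sequence gives continuum many lower bounds. One of them, $e$, satisfies $e\ne^*g_s$ for all $s$. Then $e$ forces $\dot W_\delta=\emptyset$, a contradiction.
\end{proof}

We use revised countable support (RCS) iterations $\tup{\P_\alpha:\alpha\le\lambda}$ of nontrivial semiproper posets in which each $\P_{\alpha+1}$ collapses $|\P_\alpha|$ to $\omega_1$. The following facts are standard; see \cite[Chapter X]{Sh98}, or \cite{Fu,VAS} for the Boolean presentation that we adopt.
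\begin{itemize}
\item Each quotient $\P_\beta/G_\alpha$ is semiproper, and is again such an iteration.
\item Limits of cofinality $\omega$ are inverse, and limits of cofinality $\omega_1$ are direct.
\item For limit $\lambda$, either some $\P_\alpha$ with $\alpha<\lambda$ forces $\operatorname{cf}(\lambda)\le\omega_1$, or $\lambda>\omega_1$ is regular and $\P_\lambda$ is a $\lambda$-cc direct limit.
\end{itemize}
The next proof adapts to this setting the countable support lemma of Krueger and Moore \cite{KM}, which extends work of Abraham, Shelah and Miyamoto.

\begin{lemma}\label{lem:limit}
In such an iteration, if $\lambda$ is a limit and every $\P_\alpha$ with $\alpha<\lambda$ forces $T\prec S$, then so does $\P_\lambda$.
\end{lemma}
\begin{proof}
In the $\lambda$-cc case, a functional subtree and its club would appear at an intermediate stage. So, passing to an intermediate extension, assume $\operatorname{cf}(\lambda)\le\omega_1$. Suppose $p$ forces that $\dot W$ is a functional subtree of $T\otimes S$.

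For $\alpha<\lambda$, a condition $p'\le p$ in $\P_\lambda/G_\alpha$ forces only countably many nodes into $\dot W$. Otherwise these nodes would form a subtree in $V[G_\alpha]$. It would have forks on a stationary set, and the quotient preserves the stationarity of that set.

Let $M$ be adequate, and let $w_n$ $(n<\omega)$ list level $\delta_M$ of $T\otimes S$. Let $0=\alpha_0<\alpha_1<\cdots$ be cofinal in $M\cap\lambda$. We construct $(M,\P_{\alpha_n})$-semigeneric conditions $q_n$ with $q_{n+1}\res\alpha_n=q_n$, and $\P_{\alpha_n}$-names $\dot p_n$, where $p_0=p$. We ensure that $q_n$ forces $\dot p_n\in M[G_{\alpha_n}]\cap(\P_\lambda/G_{\alpha_n})$.

Given $q_n$, work in $V[G_{\alpha_n}]$ with $q_n\in G_{\alpha_n}$. The countable set of nodes that $p_n$ forces into $\dot W$ belongs to $M[G_{\alpha_n}]$, and $M[G_{\alpha_n}]\cap\omega_1=\delta_M$. So this set omits a proper predecessor of $w_n$. Hence some $p_{n+1}\le p_n$ in $M[G_{\alpha_n}]\cap(\P_\lambda/G_{\alpha_n})$ forces $w_n\notin\dot W$. By semiproperness of $\P_{\alpha_{n+1}}/G_{\alpha_n}$, extend $p_{n+1}\res\alpha_{n+1}$ to an $M[G_{\alpha_n}]$-semigeneric condition. Back in $V$, names for these choices give $\dot p_{n+1}$ and $q_{n+1}$.

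Let $G$ be generic and contain the limit of the $q_n$. Then $p_n\res\alpha_k\in G$ for all $n$ and $k$. If $\operatorname{cf}(\lambda)=\omega$, the $\alpha_k$ are cofinal in $\lambda$ and the limit is inverse, so $p_n\in G$. If $\operatorname{cf}(\lambda)=\omega_1$, then $p_n\in\P_\beta$ for some $\beta\in M[G_{\alpha_n}]\cap\lambda$. Semigenericity gives $\beta<\sup(M\cap\lambda)$, so again $p_n\in G$. Thus $p\in G$ and $W_{\delta_M}=\emptyset$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\kappa$ be supercompact, with Laver function $\ell$. We define an RCS iteration of length $\kappa$, along with names for trees $T^\alpha$, so that $\P_\alpha$ forces that $\T_\alpha=\tup{T^\xi:\xi<\alpha}$ is a tower. At stage $\alpha$, bookkeeping supplies a suitable tree $R^\alpha\in V[G_\alpha]$, and we take three steps.
\begin{itemize}
\item If $\ell(\alpha)$ is a $\P_\alpha$-name for a semiproper poset which is safe for $\T_\alpha$, force with it.
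\item Force with $\Sb$, adding $H^\alpha$. Let $T^\alpha=H^\alpha\otimes R^\alpha$, identified with a coherent tree of finite-to-one functions by a pairing function on $\omega$.
\item Collapse the size of the iteration so far to $\omega_1$ with countable conditions.
\end{itemize}
The tower property passes to successor stages by Lemma~\ref{lem:generic} and the safety of $\sigma$-closed posets. It passes to limits by Lemma~\ref{lem:limit}, applied to each relation $T^\beta\prec\bigotimes_{\alpha\in F}T^\alpha$ and the tail of the iteration over $V[G_{\beta+1}]$.

As usual, $\P_\kappa$ is semiproper and $\kappa$-cc, has size $\kappa$, and forces $\kappa=\omega_2=2^{\omega_1}$. Every suitable tree of $V[G_\kappa]$ appears, and is suitable, at an earlier stage. So the bookkeeping can ensure that it is some $R^\alpha$. Since $T^\alpha$ projects to $R^\alpha$, the tower $\T=\T_\kappa$ is exhaustive. It consists of $2^{\omega_1}$ pairwise far trees.

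Let $\dot\Q$ name a semiproper poset which is safe for $\T$. Choose a supercompactness embedding $j:V\to V'$ with $j(\ell)(\kappa)=\dot\Q$ and $V'$ sufficiently closed. In $V'[G_\kappa]$ the poset $\Q$ is semiproper and safe for $\T$, and $\T$ is the tower built by the first $\kappa$ stages of $j(\P_\kappa)$. Hence $j(\P_\kappa)$ factors as $\P_\kappa*\dot\Q$ followed by a semiproper poset. The argument of \cite{FMS} now gives $\FA(\Q)$ in $V[G_\kappa]$, with a filter that also interprets any given name for a stationary subset of $\omega_1$ as a stationary set.

In particular this strong form holds for all $\sigma$-closed posets. It follows that every poset preserving stationary subsets of $\omega_1$ is semiproper \cite{FMS,Sh87}. Therefore $\MM(\T)$ holds. Theorem~\ref{thm:exact} gives (1) and $\MA_{\omega_1}$, whence $\MA+2^\omega=\omega_2$. Propositions~\ref{prop:oga}, \ref{prop:mrp} and \ref{prop:pid} give (2), and Theorem~\ref{thm:basis} gives (3) and (4).
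\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Assume (a), and order $\T$ as a tower by Proposition~\ref{prop:xi}. Run the iteration above with $\T_\alpha=\T$ at all stages, omitting the second step. It forces $\MM(\T)$ and $2^{\omega_1}=\omega_2$, which gives (c). Clearly (c) implies (b).

Assume (b), and work in the extension. Let $T,S\in\T$ be distinct. If neither $T\prec S$ nor $S\prec T$, then Lemma~\ref{lem:coherence}(b) gives a club $C$ and an uncountable subset of $T\otimes S$ on which the two splitting levels are never $<_C$-comparable. The subtree it generates is a partial bijection at the levels in $C$, contradicting farness. So $\{T,S\}$ is a tower in one of its two orders. Applying Lemma~\ref{lem:thin} to each pair of coordinates in turn, we obtain $\Xi(\T)$. This statement passes down to the ground model, since $\omega_1$ is the same.
\end{proof}

\section{Final remarks and open questions}

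Unlike the results of \cite{Pol,MT}, Theorem~\ref{thm:main} uses a large cardinal. Some such hypothesis is unavoidable, since $\ax{SRP}$ implies that the nonstationary ideal on $\omega_1$ is saturated. The value $2^\omega=\omega_2$ cannot be changed either, as it follows from $\MA_{\omega_1}+\ax{MRP}$ \cite{Mo05}.

Polymeris \cite{Pol} also considers the property $\Xi^+$, which asks for an uncountable set of pairwise conflicting nodes in place of a single pair. The proof of Theorem~\ref{thm:all} shows that under $\MA_{\omega_1}$, for a family of suitable trees, pairwise farness, $\Xi$ and $\Xi^+$ are all equivalent.

Theorem~\ref{thm:cat} holds for every tower. The well-ordering of the tower was used only once, to choose the least $\rho$ in Theorem~\ref{thm:basis}. Does $\MM(\T)$ imply Shelah's conjecture for every tower $\T$? We do not know this when the tower is densely ordered.

\end{document}
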